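\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[Strictly nef divisors: a short proof]
{A short proof of the ampleness of strictly nef divisors on K-trivial fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Matsumura that strict nefness
implies ampleness on a smooth projective fourfold $X$ with $K_X\sim 0$ and
$h^1(X,\cO_X)=0$. The proof runs no minimal model program, and it needs
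neither abundance nor any case of Serrano's conjecture for threefolds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The subject of this note is the following conjecture in dimension four.

\begin{conj}[Ampleness conjecture]\label{conj.amp}
Every strictly nef divisor on a projective manifold $X$ with $K_X\sim0$ is
ample.
\end{conj}

A $\Q$-Cartier divisor is \emph{strictly nef} when it has positive degree on
every curve. In general this is weaker than ampleness, as Mumford showed on a
ruled surface (see \cite{hart-ample}). Conjecture \ref{conj.amp} is a special
case of Serrano's conjecture \cite{serrano}; for work in dimensions two and
three, see \cite{ccp,liu-svaldi,oguiso,serrano}. Following Liu and Matsumura,
we call a projective manifold $X$ \emph{K-trivial} if $K_X\sim 0$ and
$h^1(X,\cO_X)=0$. Our aim is a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.2]{lm}}]\label{thm.main}
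On a K-trivial fourfold $X$, every strictly nef $\Q$-Cartier divisor $L$ is
ample.
\end{thm}

We know of two earlier proofs. The original one rests on showing that $D+tL$
is ample for every prime divisor $D$ and $t\gg1$. That step uses relative
canonical models \cite{bchm}, abundance for threefolds, and Fukuda's abundance
theorem for fourfolds \cite{fukuda}. It also uses singular versions of the
threefold results of \cite{ccp,lop,oguiso,serrano}, with a separate argument
when $D$ is a Calabi--Yau threefold. The second proof is through the recent
preprint \cite{openai} on generalised abundance, whose main theorem implies
Conjecture \ref{conj.amp} in all dimensions. It builds on log abundance in
all dimensions, minimal models of generalised pairs, effective birationality,
and reduction to positive characteristic. We use none of these results.

Like the proof in \cite{lm}, ours has a non-vanishing part and an abundance
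part, but the two parts meet at a different statement. Fix an ample divisor
$H$ and let $\nu=\nu(L)$ be the numerical dimension. When $\nu\le2$, call a
prime divisor $D$ \emph{null} if $L^{\nu}\cdot H^{3-\nu}\cdot D=0$.

\begin{thm}[Theorems \ref{thm.nu3} and \ref{thm.nu2}]\label{thm.nv}
Let $L$ be a strictly nef Cartier divisor on a K-trivial fourfold $X$.
\begin{itemize}
\item[(1)] If $\nu(L)=3$, then $h^0(X,L)\ge2$.
\item[(2)] If $\nu(L)\le2$, then some positive multiple of $L$ is linearly
equivalent to a $\mathbb Z$-linear combination of null divisors.
\end{itemize}
\end{thm}

Part (1) is the vanishing argument of \cite[Theorem 4.1]{lm}. Part (2) uses
Lelong numbers and the hard Lefschetz theorem, as do
\cite[Lemma 4.6 and Theorem 4.7]{lm} and, before them, \cite{cop,dps,lop,lp}.
The difference is that we do not exclude the divisorial part of a positive
current in $c_1(L)$, which is where \cite{lm} needs the ampleness of $D+tL$.
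We subtract its round-down instead. This works because \emph{null divisors
are normal and pairwise disjoint} (Proposition \ref{prop.null}), a quick
consequence of the Hodge index theorem and bend and break.

\begin{thm}[Theorems \ref{thm.pencil} and \ref{thm.signed}]\label{thm.ab}
Let $X$ and $L$ be as in Theorem \ref{thm.nv}.
\begin{itemize}
\item[(1)] If $h^0(X,L)\ge2$, then $L$ is ample.
\item[(2)] If $\nu(L)\le2$, then no positive multiple of $L$ is linearly
equivalent to a $\mathbb Z$-linear combination of null divisors.
\end{itemize}
\end{thm}

For (1), two members of $|L|$ let us pass by adjunction straight to a surface.
For (2), we find a null divisor $D$ with $K_D$ strictly nef. The
Hodge--Riemann relations show that $h^1(D,\cO_D)=0$, and Riemann--Roch on $X$
then gives a section of $K_D$. This one section replaces abundance for
threefolds.

We work over $\mathbb C$. Varieties and curves are irreducible and reduced.
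If $Y\to X$ is a finite morphism, we often keep the letters $L$ and $H$ for
their pull-backs to $Y$.

\section{Preliminaries}\label{sec2}

From now on $X$ is a K-trivial fourfold and $H$ is an ample divisor on $X$.

\subsection{Strictly nef divisors}

For a nef divisor $L$ on $X$, the number $\nu(L)$ is the largest $k$ with
$L^k\cdot H^{4-k}>0$. We record three standard facts.
\begin{itemize}
\item[(a)] Strict nefness is preserved by finite pull-back. If $L$ is strictly
nef and $Z$ is a nonzero effective cycle of dimension $d\ge1$, on $X$ or on a
variety finite over $X$, then $L\cdot H^{d-1}\cdot Z>0$. In particular
$\nu(L)\ge1$.
\item[(b)] If $L$ is strictly nef and $L^4>0$, then $L$ is ample. Indeed,
$L-K_X$ is nef and big, so $L$ is semiample by the basepoint-free theorem
\cite[Theorem 3.3]{km}, and the associated morphism contracts no curve.
\item[(c)] A linear form on $N^1(X)_\R$ that is nonnegative on the ample cone
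and nonpositive at $H$ is zero, because the ample cone is open.
\end{itemize}

\subsection{Riemann--Roch and semistability}

The first part of the next lemma is also the starting point of \cite{lm}.

\begin{lem}\label{lem.rr}
The following hold on $X$.
\begin{itemize}
\item[(1)] $\chi(X,N)\ge\chi(\cO_X)\ge2$ for every nef Cartier divisor $N$.
\item[(2)] $c_1(\cF)\cdot A^3\le0$ for every coherent subsheaf
$\cF\subset\cO_X\oplus\Omega_X^2$ and every ample class $A$.
\end{itemize}
\end{lem}

\begin{proof}
The class $A$ contains a Ricci-flat K\"ahler metric \cite{yau}, for which
$T_X$ and $\cO_X\oplus\Omega^2_X$ are Hermite--Einstein of degree zero. Such
bundles are semistable and satisfy $c_2\cdot A^2\ge0$
\cite[Chapters IV and V]{kobayashi}. This gives (2) and, in the limit,
$c_2(X)\cdot N^2\ge0$. Now (1) follows from
\[
\chi(X,N)=\frac{N^4+c_2(X)\cdot N^2}{24}+\chi(\cO_X),
\]
since Serre duality gives $\chi(\cO_X)=2+h^2(X,\cO_X)$.
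\end{proof}

\subsection{Adjunction}

Let $Y$ be a normal variety, and $\Delta$ an effective $\Q$-divisor such that
$K_Y+\Delta$ is $\Q$-Cartier. Let $Z$ be a prime divisor with coefficient one
in $\Delta$, and $\widetilde Z$ its normalization. Then
\begin{equation}\label{eq.adj}
(K_Y+\Delta)|_{\widetilde Z}\sim_\Q K_{\widetilde Z}+B
\qquad\text{with } B\ge0,
\end{equation}
where $B$ is Shokurov's different \cite[Section 14]{fujino}. The pair
$(Y,\Delta)$ need not be log canonical. If $Y$ is smooth and $\Delta=Z$, then
$B$ is the conductor, and $B=0$ only if $Z$ is normal \cite[Section 2]{reid}.

\subsection{Null divisors}

Let $L$ be a strictly nef Cartier divisor on $X$ with $\nu=\nu(L)\le2$, and put
\[
\gamma:=L^{\nu}\cdot H^{3-\nu}.
\]
Then $\gamma$ is nonnegative on pseudoeffective classes, $L\cdot\gamma=0$, and
a prime divisor $D$ is null exactly when $D\cdot\gamma=0$. By (a), \emph{there
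are no null divisors if $\nu=1$}.

We will use bend and break in the form due to Miyaoka and Mori (\cite{mm},
\cite[Theorem II.5.8]{kollar}): if $M$ is a nef divisor on a normal projective
variety $Y$, and $C$ is a projective curve in the smooth locus with
$K_Y\cdot C<0$, then $Y$ contains a rational curve $\Gamma$ with
\begin{equation}\label{eq.mm}
M\cdot\Gamma\le 2\dim Y\,\frac{M\cdot C}{-K_Y\cdot C}.
\end{equation}
Using this to find $M$-trivial curves is a familiar device; compare
\cite{kmm}.

\begin{prop}\label{prop.null}
Let $L$ be a strictly nef Cartier divisor on $X$ with $\nu(L)=2$.
\begin{itemize}
\item[(1)] If $x\in N^1(X)_\R$ and $x\cdot\gamma=0$, then
$x^2\cdot L\cdot H\le0$.
\item[(2)] Null divisors are normal and pairwise disjoint.
\end{itemize}
\end{prop}

\begin{proof}
(1) Put $q(x,y):=x\cdot y\cdot L\cdot H$. This form is the limit of the forms
$x\cdot y\cdot(L+\e H)\cdot H$, so it has at most one positive eigenvalue by
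the Hodge index theorem. Since $q(L,L)=0<q(L,H)$, the classes $L$ and $H$ span
a hyperbolic plane, and $q$ is negative semidefinite on its orthogonal
complement. As $q(x,L)=x\cdot\gamma=0$, this complement contains $x-tL$ for
some $t\in\R$. Hence $q(x,x)=q(x-tL,x-tL)\le0$.

(2) Let $D$ be null, with normalization $Y$ and conductor $B$, so that
$K_Y+B\sim_\Q D|_Y$. We claim that $K_Y\cdot L\cdot H\ge0$. Suppose not. For
small rational $\e>0$, let $C_\e\subset Y$ be the intersection of general
members of very ample multiples of $L+\e H$ and of $H$. This curve avoids the
singular locus of $Y$ and is $K_Y$-negative. Since $L^2\cdot H\cdot D=0$,
\[
\frac{L\cdot C_\e}{-K_Y\cdot C_\e}
=\frac{\e\,L\cdot H^2\cdot D}{-K_Y\cdot(L+\e H)\cdot H}
\longrightarrow0\qquad(\e\to0).
\]
So \eqref{eq.mm} gives a curve $\Gamma$ with $L\cdot\Gamma<1$. This is
impossible for a strictly nef Cartier divisor, and the claim follows.

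By the claim and (1),
\[
0\le B\cdot L\cdot H\le(K_Y+B)\cdot L\cdot H=q(D,D)\le0.
\]
Thus $q(D,D)=0$, and $B=0$ by (a), so $D$ is normal. If $D'\ne D$ is also
null, then (1) gives $2q(D,D')=q(D+D',D+D')\le0$. By (a), the effective cycle
$D\cdot D'$ is zero, which means that $D\cap D'=\emptyset$.
\end{proof}

\section{Abundance for strictly nef divisors}\label{sec3}

This section proves Theorem \ref{thm.ab}. We start with surfaces. The
following is a numerical form of \cite[Theorem 3.1]{lm}, which extends results
of \cite{ccp,serrano}; the proof is a condensed variant of theirs.

\begin{lem}\label{lem.surface}
Let $L$ be a strictly nef Cartier divisor with $L^2=0$ on a normal projective
surface $S$. Then $K_S\cdot L>0$.
\end{lem}

\begin{proof}
Let $W\to S$ be the minimal resolution and $M$ the pull-back of $L$. Suppose
that $K_W\cdot M=K_S\cdot L\le0$. Every $M$-trivial curve is contracted in
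$S$. So on $W$, and on every finite \'etale cover of $W$,
\begin{equation}\label{eq.neg}
\text{no nonzero effective divisor $G$ satisfies } M\cdot G=G^2=0.
\end{equation}
In particular $h^0(W,mM)=0$ for $m\ge1$. Also $h^2(W,mM)=h^0(W,K_W-mM)=0$ for
$m\gg1$. Riemann--Roch gives $\chi(\cO_W)-\frac m2K_W\cdot M\le0$ for $m\gg1$,
so $K_W\cdot M=0$ and $h^1(W,\cO_W)\ge1$.

Each $K_W$-negative extremal ray is spanned by a curve $\Gamma$ with
$-K_W\cdot\Gamma\le3$. As $K_W$ is nef over $S$, this curve is not contracted,
so $M\cdot\Gamma\ge1$. Hence $K_W+3M$ is nef by the cone theorem, and
$K_W^2=(K_W+3M)^2\ge0$. The Hodge index theorem now gives $K_W\equiv aM$ for
some $a\in\R$.

If $\kappa(W)\ge0$, then $K_W\sim_\Q0$ by \eqref{eq.neg}. Being irregular, $W$
has an abelian surface as an \'etale cover. There the nef class $M$ of square
zero is trivial on an elliptic curve, contrary to \eqref{eq.neg}.

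If $\kappa(W)=-\infty$, then $K_W^2=0$ and $h^1(W,\cO_W)\ge1$ force $W$ to be
a $\mathbb P^1$-bundle over an elliptic curve, and so $a<0$. After an \'etale
double cover of the base, the minimal self-intersection of a section is even.
It is at most one \cite[Theorems V.2.12 and V.2.15]{hart}, so some section $C$
has $C^2\le0$. By adjunction $aM\cdot C=-C^2\ge0$. Thus $M\cdot C=C^2=0$,
again contrary to \eqref{eq.neg}.
\end{proof}

\begin{thm}\label{thm.pencil}
A strictly nef Cartier divisor $L$ on $X$ with $h^0(X,L)\ge2$ is ample.
\end{thm}

\begin{proof}
By (b), it is enough to rule out $L^4=0$. Choose $E'\in|L|$, a point $x$
outside $E'$, and $E\in|L|$ through $x$. Let $D$ be a component of $E$ through
$x$, with multiplicity $e$ and normalization $Y$. Applying \eqref{eq.adj} to
$(X,\frac1eE)$ gives
\[
K_Y+B\sim_\Q\tfrac1eL|_Y,\qquad B\ge0.
\]
Since $D\not\subset E'$, the restriction $G:=E'|_Y$ is an effective Cartier
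divisor, and it is nonzero by strict nefness. Write $G=\sum g_jZ_j$ with
$g_j>0$, and let $b_j$ be the coefficient of $Z_j$ in $B$. Put
\[
\lambda:=\max_j\frac{1-b_j}{g_j},
\]
which may be negative. Every $Z_j$ has coefficient at least one in
$B+\lambda G$, and one of them, say $Z$, has coefficient exactly one. In
particular $B+\lambda G$ is effective. Applying \eqref{eq.adj} again, we get
on the normalization $S$ of $Z$
\[
K_S+B_S\sim_\Q\bigl(\tfrac1e+\lambda\bigr)L|_S,\qquad B_S\ge0.
\]
If $L^4=0$, then nefness gives first $L^3\cdot D=0$ and then $L^2\cdot Z=0$.
Therefore $K_S\cdot L=-B_S\cdot L\le0$, contradicting Lemma \ref{lem.surface}.
\end{proof}

For Theorem \ref{thm.ab} (2) we need a statement of Lefschetz type. Pushing a
class forward and restricting it again is the idea of Hartshorne's proof of
Barth's theorem \cite{hart-barth}. Laterveer \cite{laterveer} has used the
Hodge--Riemann relations to study the first cohomology of smooth strictly nef
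subvarieties.

\begin{lem}\label{lem.lefschetz}
If $D\subset X$ is a normal prime divisor and $D|_D$ is strictly nef, then
$H^1(D,\cO_D)=0$.
\end{lem}

\begin{proof}
As $D$ is normal, $\Pic^0(D)$ is an abelian variety of dimension
$h^1(D,\cO_D)$ \cite[Section 9.5]{kleiman}. Suppose it is nonzero. The
Poincar\'e bundle then defines a nonconstant morphism $f\colon D\to A$ to the
dual abelian variety. For a general very ample divisor $\Theta$ on $A$, the
divisor $f^*\Theta$ is effective and nonzero, so
\begin{equation}\label{eq.pos}
D|_D\cdot f^*\Theta\cdot H>0.
\end{equation}

Represent $c_1(\Theta)$ by $\sqrt{-1}\sum_j\eta_j\wedge\overline{\eta}_j$,
where the $\eta_j$ are holomorphic $1$-forms on $A$. Choose an open
neighborhood $U\subset X$ that retracts onto $D$, and closed smooth $1$-forms
$\alpha_j$ on $U$ whose classes restrict to $f^*[\eta_j]\in H^1(D,\mathbb C)$.
Let $\tau$ be the Chern form of a smooth metric on $\cO_X(D)$ in which the
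canonical section has norm one outside a compact subset of $U$. Then
$\beta_j:=\tau\wedge\alpha_j$ extends by zero to a closed $3$-form on $X$. By
the Poincar\'e--Lelong formula,
\begin{equation}\label{eq.gysin}
\int_X\beta_j\wedge\varphi=\int_D\alpha_j\wedge\varphi
\qquad\text{for every closed $5$-form $\varphi$ on $X$.}
\end{equation}
So $[\beta_j]$ is the Gysin image of the pull-back of $\eta_j$ to a resolution
of $D$, and hence has type $(2,1)$. It is primitive, because $b_7(X)=b_1(X)=0$.

Let $\omega$ be a K\"ahler form in $c_1(H)$. The Hodge--Riemann relations for
primitive $(2,1)$-classes give the inequality below, and \eqref{eq.gysin}
gives the first equality:
\begin{align*}
0&\ge\sum_j\sqrt{-1}\int_X\beta_j\wedge\overline{\beta}_j\wedge\omega\\
&=\sum_j\sqrt{-1}\int_D\alpha_j\wedge\overline{\alpha}_j\wedge\tau\wedge\omega
=D|_D\cdot f^*\Theta\cdot H.
\end{align*}
This contradicts \eqref{eq.pos}.
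\end{proof}

\begin{thm}\label{thm.signed}
Let $L$ be a strictly nef Cartier divisor on $X$ with $\nu(L)\le2$. Then no
positive multiple of $L$ is linearly equivalent to a $\mathbb Z$-linear
combination of null divisors.
\end{thm}

\begin{proof}
Suppose that $kL$ is equivalent to such a combination, with $k>0$. Since
$L\cdot H^3>0$, some null divisor $D$ occurs with a coefficient $e>0$. In
particular $\nu(L)=2$. By Proposition \ref{prop.null}, $D$ is normal and
misses the other components, so
\[
eK_D\sim eD|_D\sim kL|_D.
\]
Thus $D|_D$ is strictly nef, and $D$ is nef on $X$. The sequence
$0\to\cO_X\to\cO_X(D)\to\cO_D(K_D)\to0$ and Lemma \ref{lem.rr} give
\[
\chi(D,K_D)=\chi(X,D)-\chi(\cO_X)\ge0.
\]
Serre duality on the Gorenstein threefold $D$ and Lemma \ref{lem.lefschetz}
give $h^3(D,K_D)=1$ and $h^2(D,K_D)=0$. Hence $h^0(D,K_D)\ge1$.

Take $G\in|K_D|$. It is nonzero because $K_D$ is strictly nef. But
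$eG\cdot L\cdot H=kL^2\cdot H\cdot D=0$, which contradicts (a).
\end{proof}

\section{Non-vanishing for strictly nef divisors}\label{sec4}

It remains to prove Theorem \ref{thm.nv}.

\subsection{The case $\nu(L)=3$}

Here we follow the first half of the proof of \cite[Theorem 4.1]{lm}.

\begin{thm}\label{thm.nu3}
A nef Cartier divisor $L$ on $X$ with $\nu(L)=3$ satisfies $h^0(X,L)\ge2$.
\end{thm}

\begin{proof}
The Kawamata--Viehweg theorem for nef divisors says that $H^i(X,K_X+L)=0$ for
$i>\dim X-\nu(L)=1$ \cite[Example 4.3.7]{laz}. So $h^0(X,L)\ge\chi(X,L)\ge2$
by Lemma \ref{lem.rr}.
\end{proof}

\subsection{The case $\nu(L)\le2$}

Let $T$ be a closed positive $(1,1)$-current on $X$, with class $\{T\}$. Every
nef class contains such a current. We write $\nu(T,x)$ for the Lelong number,
normalized so that $\nu([D],x)$ is the multiplicity of the divisor $D$ at $x$,
and we put $\nu(T,Z):=\inf_{x\in Z}\nu(T,x)$. For $c>0$ the set
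$E_c(T):=\{x\mid\nu(T,x)\ge c\}$ is Zariski closed by Siu's theorem. If
$\{T\}=c_1(N)$ for a Cartier divisor $N$, then $T$ is the curvature of a
singular metric on $\cO_X(N)$, whose multiplier ideal we denote by $\cI(T)$.

We use the following general results. For the first two, see
\cite{demailly-book}.
\begin{itemize}
\item[(A1)] (Siu) $T=R+\sum_ic_i[D_i]$, where the $D_i$ are at most countably
many distinct prime divisors, $c_i>0$, and $R$ is a closed positive current
for which every $E_c(R)$ has codimension at least two.
\item[(A2)] (Skoda) If $\nu(T,x)<1$, then $\cI(T)_x=\cO_{X,x}$.
\item[(A3)] (Demailly \cite[Theorem 1.7]{dem}) If every $E_c(T)$ has
codimension at least $p$, then for each subvariety $Z$ of codimension $p$ the
class $\{T\}^p-\nu(T,Z)^p\{Z\}$ contains a closed positive $(p,p)$-current.
\item[(A4)] (Demailly \cite[Main Theorem 1.1 and Corollary 6.4]{dem}) If every
$E_c(T)$ is finite, then $\{T\}$ is nef.
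\item[(A5)] (Demailly--Peternell--Schneider \cite[Theorem 0.1]{dps}) If
$\{T\}=c_1(N)$, there is a surjection
\[
H^0\bigl(X,\Omega^2_X(N)\otimes\cI(T)\bigr)\longrightarrow
H^2\bigl(X,\cO_X(K_X+N)\otimes\cI(T)\bigr).
\]
\end{itemize}

\begin{lem}\label{lem.current}
Let $L$ be a strictly nef Cartier divisor on $X$ with $\nu(L)\le2$, and let
$m\ge1$ be an integer. There is an effective divisor $F_m$, possibly zero,
such that $N_m:=mL-F_m$ is nef and $c_1(N_m)$ contains a closed positive
current $T_m$ with $\dim\operatorname{Supp}(\cO_X/\cI(T_m))\le1$.
\end{lem}

\begin{proof}
Take a closed positive current $T=R+\sum c_i[D_i]$ in $c_1(L)$, decomposed as
in (A1), and put $P:=\{R\}=L-\sum c_iD_i\in N^1(X)_\R$. Since $L\cdot\gamma=0$,
we have $P\cdot\gamma=0$ and every $D_i$ is null. Moreover
\begin{equation}\label{eq.P}
P^2\cdot L\cdot H\le0.
\end{equation}
For $\nu(L)=2$ this is Proposition \ref{prop.null} (1). For $\nu(L)=1$ there
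are no $D_i$, so $P=L$ and it is clear. In both cases the $D_i$ are normal and
pairwise disjoint.

For every surface $Z\subset X$, (A3) with $p=2$ and \eqref{eq.P} give
$\nu(R,Z)^2\,Z\cdot L\cdot H\le0$, so $\nu(R,Z)=0$ by (a). Thus every $E_c(R)$
has codimension at least three. The same application of (A3) shows that
$P^2\cdot L$ is nonnegative on ample classes, so $P^2\cdot L\equiv0$ by
\eqref{eq.P} and (c). For every curve $C$, (A3) with $p=3$ now gives
\[
\nu(R,C)^3\,L\cdot C\le P^3\cdot L=0.
\]
Hence every $E_c(R)$ is finite, and $P$ is nef by (A4).

Define
\[
F_m:=\sum_i\lfloor mc_i\rfloor D_i,\qquad
T_m:=mR+\sum_i\bigl(mc_i-\lfloor mc_i\rfloor\bigr)[D_i].
\]
The first sum is finite because $\sum c_i\le L\cdot H^3$, and
$T_m=mT-[F_m]$ lies in $c_1(N_m)$.

We check that $N_m$ is nef. If a curve $C$ lies in no $D_i$, then
$N_m\cdot C\ge mP\cdot C\ge0$. If $C\subset D_i$, then $C$ meets no other
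$D_j$. The affine function $t\mapsto(mL-tD_i)\cdot C$ therefore takes the
nonnegative values $mL\cdot C$ at $t=0$ and $mP\cdot C$ at $t=mc_i$. So its
value $N_m\cdot C$ at $t=\lfloor mc_i\rfloor$ is nonnegative too.

Finally, let $\Sigma$ be the union of the sets $E_{1/k}(R)$, $k\ge1$, and the
singular loci of the $D_i$. By normality, $\Sigma$ is a countable union of
points and curves. A point $x\notin\Sigma$ lies on at most one $D_i$ and is a
smooth point of it, so $\nu(T_m,x)<1$. By (A2), the Zariski closed set
$\operatorname{Supp}(\cO_X/\cI(T_m))$ is contained in $\Sigma$. Hence it has
dimension at most one.
\end{proof}

The determinant argument in the next proof goes back to \cite{dps}; see also
\cite{lp}.

\begin{thm}\label{thm.nu2}
Let $L$ be a strictly nef Cartier divisor on $X$ with $\nu(L)\le2$. Then some
positive multiple of $L$ is linearly equivalent to a $\mathbb Z$-linear
combination of null divisors.
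\end{thm}

\begin{proof}
Take $N_m$ and $T_m$ from Lemma \ref{lem.current}. As $N_m$ is nef, we have
$\chi(X,N_m)\ge2$ and $h^4(X,N_m)=h^0(X,-N_m)\le1$. So $H^0(X,N_m)$ or
$H^2(X,N_m)$ is nonzero. The map
\[
H^2\bigl(X,\cO_X(N_m)\otimes\cI(T_m)\bigr)\longrightarrow H^2(X,N_m)
\]
is surjective, because the support of $\cO_X/\cI(T_m)$ has dimension at most
one. By (A5), one of $\cO_X(N_m)$ and $\Omega_X^2(N_m)$ has a nonzero section.
Since $F_m$ is effective, we obtain nonzero maps
\[
s_m\colon\cO_X(-mL)\longrightarrow\cO_X\oplus\Omega^2_X
\qquad\text{for all } m\ge1.
\]

Let $\cF$ be the coherent subsheaf generated by their images, and $r$ its
rank. Lemma \ref{lem.rr} gives $c_1(\cF)\cdot(L+\e H)^3\le0$ for $\e>0$. By
(c), $L^j\cdot H^{3-j}\equiv0$ for $j>\nu(L)$. Dividing by $\e^{3-\nu(L)}$ and
letting $\e\to0$, we get $c_1(\cF)\cdot\gamma\le0$.

Choose $m_1<\dots<m_r$ so that $s_{m_1},\dots,s_{m_r}$ form a basis of $\cF$
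at the generic point, and take $m>m_r$. Replacing a suitable $s_{m_j}$ by
$s_m$ gives another basis. The wedge products of these two bases define
effective divisors
\[
E\sim\det\cF+(m_1+\dots+m_r)L,\qquad E'\sim E+(m-m_j)L.
\]
They satisfy $E\cdot\gamma=E'\cdot\gamma=c_1(\cF)\cdot\gamma\le0$, so all
their components are null. As $(m-m_j)L\sim E'-E$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Replacing $L$ by a multiple, we may assume that it is Cartier. Theorems
\ref{thm.nu2} and \ref{thm.signed} together exclude $\nu(L)\le2$. Theorems
\ref{thm.nu3} and \ref{thm.pencil} exclude $\nu(L)=3$. Hence $L^4>0$, and $L$
is ample by (b).
\end{proof}

\end{document}
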